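# Semi-Gorenstein-projective modules over CM-free algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebra is CM-free if all its Gorenstein-projective modules are projective. Ringel and Zhang asked whether, over such an algebra $A$, every module $M$ with $\operatorname{Ext}^i(M,A)=0$ for all $i\ge1$ is projective. We show that the answer is no, over every field which contains an element of infinite multiplicative order. It remains no if one also requires $\operatorname{Ext}^i(M,M)=0$ for all $i\ge1$: the Auslander–Reiten conjecture fails for a CM-free algebra. A second construction answers the original question by a local algebra of dimension 136.

*Key words and phrases.* Gorenstein-projective module, semi-Gorenstein-projective module, CM-free algebra, weakly Gorenstein algebra, Auslander–Reiten conjecture.

*2020 Mathematics Subject Classification.* Primary 16G10, 16G50. Secondary 16E05, 16E65.

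## 1. Introduction.

**(1.1)** Let $k$ be a field. Algebras are finite-dimensional over $k$, apart from an auxiliary free algebra and a polynomial ring. Modules are finite-dimensional left modules, and $D=\operatorname{Hom}_k(-,k)$.

An $A$-module $M$ is *semi-Gorenstein-projective* if $\operatorname{Ext}^i(M,A)=0$ for all $i\ge1$. It is *Gorenstein-projective* if its transpose $\operatorname{Tr}M$ has this property as well. The algebra $A$ is *left weakly Gorenstein* if these two classes of modules agree. It is *CM-finite* if it has only finitely many indecomposable Gorenstein-projective modules, and *CM-free* if all of them are projective.

**(1.2)** The first algebras which are not weakly Gorenstein are due to Jorgensen and Şega [JŞ]. Ringel and Zhang gave a 6-dimensional example in [RZ1] and described its 3-dimensional local modules in [RZ2]. The semi-Gorenstein-projective modules found there belong to a family $M(1,b,c)$ whose members are Gorenstein-projective for all but countably many $b$. So the failure of the weak Gorenstein property comes with a large supply of Gorenstein-projective modules. It has been asked whether this is unavoidable.

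**Question 1** ([RZ1], 9.2). *Is a CM-finite algebra left weakly Gorenstein? Is this true at least for CM-free algebras?*

The Auslander–Reiten conjecture [AR] says that a semi-Gorenstein-projective module $M$ with $\operatorname{Ext}^i(M,M)=0$ for all $i\ge 1$ is projective.

**Question 2** ([Z], Question 2). *Does the Auslander–Reiten conjecture hold for CM-finite algebras?*

Classes of weakly Gorenstein algebras are given in [RZ1] and [M]. Li [L] answers both questions positively for virtually Gorenstein algebras. Kimura, Mifune, Otake and Takahashi [KMOT] construct CM-free algebras which are not virtually Gorenstein, but their algebras are weakly Gorenstein. The Auslander–Reiten conjecture has recently been disproved in [O1], [O2]. The modules constructed there are Gorenstein-projective, so they do not decide either question.

**(1.3)** We answer both questions in the negative. Throughout sections 2 to 7, we fix $q\in k\setminus\{0\}$ of infinite multiplicative order. Such an element exists unless $k$ is algebraic over a finite field.

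**Theorem 1.** *There is a CM-free $k$-algebra $A$ with $19$ simple modules which has a non-projective module $M$ such that*
$$\operatorname{Ext}^i_A(M,\,M\oplus A)=0\qquad\text{for all } i\ge 1.$$

The proof is completed in (5.4).

**(1.4)** The examples of [JŞ], [RZ1] and [RZ2] are local algebras. Question 1 has a negative answer in this class as well.

**Theorem 2.** *There is a local CM-free $k$-algebra $A$ of dimension $136$ with a semi-Gorenstein-projective module $M$ whose minimal projective resolution has the form*
$$\cdots\to A^4\to A^3\to A^2\to A\to M\to 0.$$

The proof is completed in (7.2). The algebras of both theorems remain CM-free after any extension of the base field. The unbounded ranks cannot be avoided: over $\mathbb C$, a non-projective semi-Gorenstein-projective module with syzygies of bounded dimension forces the existence of a non-projective Gorenstein-projective module, see (8.1).

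**(1.5)** Both proofs use a module $U$ with two opposing properties. On the one hand, $\operatorname{Hom}(T,U)$ is never exact for a non-zero minimal complex $T$ of projective modules. We call such a module a *sieve*. On the other hand, $\operatorname{Ext}^i(M,U)=0$ for all $i\ge1$. Building $U$ into the algebra then removes all non-projective Gorenstein-projective modules, while $M$ stays semi-Gorenstein-projective.

The sieves are the main new ingredient. Resolutions governed by the powers of $q$ go back to Schulz [S] and also underlie [JŞ] and [RZ1]. Our way of removing self-extensions in sections 3 and 5 is modelled on [O1]: one takes a tensor square, and then forms a triangular matrix algebra whose bimodule is a cone involving two twists and a stable class of top degree. We carry this out for a different algebra, chosen so that a sieve exists. No result of [O1] or [O2] is used.

**(1.6) Outline of the paper.** Section 2 shows how sieves yield CM-free algebras. Section 3 studies an 11-dimensional algebra and its tensor square. Section 4 provides the first sieve, and section 5 proves Theorem 1. Sections 6 and 7 prove Theorem 2 and depend only on section 2. Section 8 discusses the limits of the results.

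## 2. Sieves.

**(2.1) Minimal complexes.** A *minimal complex* is a complex $T=(T_n)_{n\in\mathbb Z}$ of finitely generated projective modules whose differential maps into the radical. It need not be exact. It is *totally acyclic* if $T$ and $\operatorname{Hom}(T,A)$ are exact, that is, if $\operatorname{Hom}(T,A\oplus DA)$ is exact. An algebra is CM-free if and only if its only minimal totally acyclic complex is zero.

Suppose that $A=\bigoplus_{i\ge0}A_i$ is generated by $A_0=ke_1\times\dots\times ke_r$ and $A_1$. Let $S_v$ be the simple module belonging to $e_v$, and put $N^v_n=\operatorname{Hom}(T_n,S_v)$. After a choice of generators of the $T_n$, we have for every module $U$
$$\operatorname{Hom}(T_n,U)=\bigoplus\nolimits_v e_vU\otimes N^v_n .$$
The differential is multiplication by an element $\Delta=\sum_g g\otimes\Delta_g$ which is independent of $U$. Here $g$ runs through a basis of $\operatorname{rad}A$ consisting of homogeneous elements $g\in e_wAe_v$, and $\Delta_g$ maps $N^v_n$ to $N^w_{n+1}$. We have $\Delta^2=0$. Conversely, every such $\Delta$ with $\Delta^2=0$ defines a minimal complex.

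The terms with $g\in A_1$ form the *linear part* $\Delta_1$. Comparing degrees gives $\Delta_1^2=0$. If $U$ has Loewy length 2, then $\operatorname{Hom}(T,U)$ is exact if and only if all the connecting maps
$$\operatorname{Hom}(T_n,\operatorname{top}U)\to\operatorname{Hom}(T_{n+1},\operatorname{rad}U)$$
are bijective. These maps are given by $\Delta_1$.

**(2.2) Definition.** A module $U$ is a *sieve* if the only minimal complex $T$ with $\operatorname{Hom}(T,U)$ exact is $T=0$.

If $I$ is a nilpotent ideal of $A$, then a sieve for $A/I$ is a sieve for $A$, as one sees by passing from $T$ to $T/IT$.

**(2.3) Lemma.** *Let $U$ be a sieve for $\Lambda$. Then the one-point extension $A=\left(\begin{smallmatrix}\Lambda&U\\0&k\end{smallmatrix}\right)$ is CM-free. For every $\Lambda$-module $M$ and all $i$,*
$$\operatorname{Ext}^i_A(M,M\oplus A)=\operatorname{Ext}^i_\Lambda(M,M\oplus\Lambda\oplus U).$$

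Proof. We have ${}_AA=\Lambda\oplus P$, where $P$ is indecomposable with radical $U$. Projective $\Lambda$-modules are projective over $A$, and every map from a $\Lambda$-module to $P$ has image in $U$. This gives the formula.

Let $T$ be a minimal totally acyclic complex over $A$. Then $T_n$ is the projective cover of a submodule of $\operatorname{rad}T_{n-1}$, and this radical is a $\Lambda$-module. Hence $T$ is a minimal complex over $\Lambda$. Since $\operatorname{Hom}(T,U)=\operatorname{Hom}(T,P)$ is exact, $T=0$. $\square$

The next construction preserves local algebras.

**(2.4) Lemma.** *Let $S$ be an algebra and $W$ an $S$-bimodule such that the left module $W\oplus DW$ is a sieve. Then the trivial extension $A=S\ltimes(DS\oplus W)$ is CM-free.*

Proof. Let $T$ be a minimal totally acyclic complex over $A$, and write $h^n(Y)=\dim H^n\operatorname{Hom}(T,Y)$. There are exact sequences of left $A$-modules
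$$0\to DS\oplus W\to A\to S\to0,\qquad 0\to DS\to DA\to S\oplus DW\to0.$$
Since $h^n(A)=h^n(DA)=0$ for all $n$, they give
$$h^n(S)=h^{n+1}(DS)+h^{n+1}(W),\qquad h^{n+1}(DS)=h^n(S)+h^n(DW).$$
Adding these equations yields $h^{n+1}(W)=h^n(DW)=0$ for all $n$. Thus $T=0$. $\square$

## 3. The algebra $C$ and its tensor square.

**(3.1) Stable cohomology.** The singularity category of an algebra $A$ is the quotient of its bounded derived category by the perfect complexes. We write $\widehat{\operatorname{Ext}}{}^n(X,Y)$ for the morphisms $X\to Y[n]$ in this quotient, and the word *stable* refers to it. Put $X^*=\mathbf R\operatorname{Hom}(X,A)$. If $X^*$ has bounded cohomology, there is a natural exact sequence (compare [B])
$$\cdots\to H^n(X^*\otimes^{\mathbf L}_AY)\to\operatorname{Ext}^n(X,Y)\to\widehat{\operatorname{Ext}}{}^n(X,Y)\to H^{n+1}(X^*\otimes^{\mathbf L}_AY)\to\cdots.\tag{1}$$
To see this, let $P$ be a projective resolution of $Y$. Every map from a perfect complex to $P$ factors through a subcomplex $P^{\ge-m}$. Therefore $\widehat{\operatorname{Ext}}{}^n(X,Y)=\varinjlim_m\operatorname{Ext}^n(X,P/P^{\ge-m})$, and (1) is the direct limit of the associated long exact sequences.

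In particular, let $X,Y$ be modules with $X$ semi-Gorenstein-projective. Then $\widehat{\operatorname{Ext}}{}^n(X,Y)=\operatorname{Ext}^n(X,Y)$ for $n\ge1$, and $\widehat{\operatorname{Ext}}{}^0(X,Y)$ is $\operatorname{Hom}(X,Y)$ modulo the maps which factor through a projective module.

We write $\boxtimes$ for the outer tensor product. Both $\mathbf R\operatorname{Hom}(X,Y)$ and $X^*\otimes^{\mathbf L}Y$ obey the Künneth formula.

**(3.2) The algebra $C$.** Take the quiver with vertices $0,1,2$, an arrow $u\colon0\to1$, two arrows $a,b\colon1\to2$, and a loop at each of the vertices $1,2$. Both loops are called $x$. Paths are composed like maps. Let $C$ be defined by the relations
$$x^2=0,\qquad ax=xa,\qquad bx=q\,xb,\qquad xu=0,\qquad au=bu.$$
The indecomposable projective modules have the bases
$$Ce_0:\ e_0,u,au;\qquad Ce_1:\ e_1,x,a,b,xa,xb;\qquad Ce_2:\ e_2,x.$$
We need the following modules. Arrows which are not mentioned act as zero.

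- $s$ is the simple module at the vertex $0$.
- $p(\lambda)$, for $\lambda\in k$, has $k$ at the vertices $1,2$, with $a=1$ and $b=\lambda$. Similarly, $p(\infty)$ has $a=0$ and $b=1$.
- $J$ has a basis vector $j_0$ at the vertex $0$ and basis vectors $j_1,j$ at the vertex $1$, with $uj_0=xj_1=j$.

Also put $\pi(\lambda)=Ce_1/C(b-\lambda a)$. This module has basis $e_1,x,a,xa$, and it is perfect since $C(b-\lambda a)\simeq Ce_2$. There are exact sequences
$$0\to p(1)\to Ce_0\to s\to0,\qquad 0\to p(q\lambda)\to\pi(\lambda)\to p(\lambda)\to0.\tag{2}$$
Splicing them gives an exact sequence $\cdots\to\pi(q^2)\to\pi(q)\to\pi(1)\to Ce_0\to s\to0$. Consequently, for any module $U$, the complex $\mathbf R\operatorname{Hom}(s,U)$ is the total complex of
$$\begin{array}{cccccccc}
e_0U&\xrightarrow{\ u\ }&e_1U&\xrightarrow{\ x\ }&e_1U&\xrightarrow{\ x\ }&e_1U&\to\cdots\\[2pt]
&&\quad\downarrow{\scriptstyle b-a}&&\quad\downarrow{\scriptstyle b-qa}&&\quad\downarrow{\scriptstyle b-q^2a}\\[2pt]
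&&e_2U&\xrightarrow{\ qx\ }&e_2U&\xrightarrow{\ qx\ }&e_2U&\to\cdots
\end{array}\tag{3}$$
with $e_0U$ in degree $0$.

**(3.3) Lemma.**

(a) *$\mathbf R\operatorname{Hom}(s,s)=k$, and $\mathbf R\operatorname{Hom}(s,U)=0$ for $U=p(0),\,p(\infty),\,J$.*

(b) *$\mathbf R\operatorname{Hom}(s,p(1))=k[-1]\oplus k[-2]$, and $s^*$ has bounded cohomology.*

(c) *The map $Ce_0\to s$ induces an isomorphism $k[-2]=s^*\otimes_C Ce_0\to s^*\otimes^{\mathbf L}_Cs$.*

Proof. (a) For $U=s$, only $e_0U$ is non-zero. For $p(0)$ and $p(\infty)$, we have $e_0U=0$ and all vertical maps in (3) are bijective. For $J$, the lower row is zero and the upper row is exact.

(b) For $U=p(1)$ and $U=Ce_0$, the first vertical map is zero and all the others are bijective. This gives the first formula, as well as $\mathbf R\operatorname{Hom}(s,Ce_0)=k[-2]$. For $U=Ce_1$ and $U=Ce_2$, the spaces $e_1U,e_2U$ are free over $k[x]/(x^2)$, so both rows are exact except at their left ends.

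(c) Let $U=\pi(\lambda)$. The cohomology of the two rows is $kx$ and $kxa$, and $(b-a)x=(q\lambda-1)xa$ in $U$. Thus
$$s^*\otimes^{\mathbf L}\pi(q^m)=\mathbf R\operatorname{Hom}(s,\pi(q^m))=0\qquad(m\ge0).$$
By (2), $s^*\otimes^{\mathbf L}p(1)\simeq s^*\otimes^{\mathbf L}p(q^m)[m]$ for all $m\ge0$. Since $s^*$ is bounded above, this complex is zero. Now use the first sequence in (2). $\square$

**(3.4) The tensor square.** Put $B=C\otimes C$ and $G=s\boxtimes s$. By (3.3),
$$\mathbf R\operatorname{Hom}(G,G)=k,\qquad G^*\otimes^{\mathbf L}_BG=k[-4].$$
Hence (1) shows that *$\widehat{\operatorname{Ext}}{}^n(G,G)$ is one-dimensional for $n=0,3$, and zero otherwise.*

We have to realize the class of degree 3 by a morphism of bimodules. Since $e_0C=ke_0$, the left ideal $L=Ce_0$ is a two-sided ideal, and $L\simeq Ce_0\otimes e_0C$ is a projective bimodule. Thus $L\otimes L$ is a projective $B$-bimodule.

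**Proposition.** *In the bounded derived category of $B$-bimodules there are a triangle $B'\to B[-3]\to(L\otimes L)[1]\to$ and a morphism $\varepsilon\colon B'\to B$ such that*
$$\varepsilon_G\colon B'\otimes^{\mathbf L}_BG\to G$$
*is stably non-zero.*

Proof. Let $\bar C=C/L$ and $\bar s=\bar C\otimes^{\mathbf L}_Cs$. Then $\bar s$ is the cone of $Ce_0\to s$, so $\bar s=p(1)[1]$.

The algebra $\bar C$ has a derivation which sends $b$ to $b$ and kills the idempotents and the other arrows. It defines a self-extension of the bimodule $\bar C$. Tensoring this extension over $\bar C$ with $p(1)$ gives a self-extension of $p(1)$ on which $a^{-1}b$ is a non-trivial unipotent matrix, so it does not split. Let $\theta\colon C\to\bar C\to\bar C[1]$ be the resulting morphism of $C$-bimodules. Since $\operatorname{Hom}(Ce_0,\bar s)=0$, the induced morphism $\theta_s\colon s\to\bar s[1]$ is non-zero.

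Put $\bar B=B/(L\otimes L)$ and $\bar G=\bar B\otimes^{\mathbf L}_BG$. There is an exact sequence of bimodules
$$0\to\bar B\to(\bar C\otimes C)\oplus(C\otimes\bar C)\to\bar C\otimes\bar C\to0.$$
Compose $\theta\otimes\theta$ with its connecting morphism to obtain $\bar\varepsilon\colon B\to\bar B[3]$. The class $\theta_s\boxtimes\theta_s\in\operatorname{Ext}^2(G,\bar s\boxtimes\bar s)$ is non-zero, whereas
$$\operatorname{Ext}^2(G,\bar s\boxtimes s)=\operatorname{Ext}^2(G,s\boxtimes\bar s)=0$$
by (3.3)(a),(b). So $\bar\varepsilon_G\in\operatorname{Ext}^3(G,\bar G)$ is non-zero.

Now $\bar G$ is the cone of $Ce_0\boxtimes Ce_0\to G$. By (3.3)(c) we get $G^*\otimes^{\mathbf L}\bar G=0$, and (1) shows that $\bar\varepsilon_G$ is stably non-zero.

Finally, define $B'$ by completing the composition $B[-3]\to\bar B\to(L\otimes L)[1]$ to a triangle. Then $B'\to B[-3]\to\bar B$ lifts to a morphism $\varepsilon\colon B'\to B$. The morphisms $B'\otimes^{\mathbf L}G\to G[-3]$ and $G\to\bar G$ are stable isomorphisms, and they identify $\varepsilon_G$ with $\bar\varepsilon_G[-3]$. $\square$

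## 4. A sieve for $C\otimes C\otimes k[z]/(z^2)$.

**(4.1)** Put
$$R=k[z]/(z^2),\qquad\Gamma=B\otimes R,\qquad X=G\boxtimes k.$$
With $O=p(0)\oplus p(\infty)\oplus J$ and $C_0=C/\operatorname{rad}C$, define the $\Gamma$-module
$$U=(O\boxtimes C_0\boxtimes k)\ \oplus\ (C_0\boxtimes O\boxtimes k)\ \oplus\ (G\boxtimes R).$$
By (3.3) and the Künneth formula, *$\mathbf R\operatorname{Hom}(X,\Gamma\oplus U)$ has bounded cohomology.* Indeed, $X^*$ is bounded, the first two summands of $U$ contribute zero, and the third contributes $k$.

**(4.2) Proposition.** *The module $U$ is a sieve for $\Gamma$.*

Proof. Grade $\Gamma$ by path length. Its vertices are the pairs $ij$ with $i,j\in\{0,1,2\}$. Let $T$ be a minimal complex with $\operatorname{Hom}(T,U)$ exact. We use (2.1) and put $d^{ij}_n=\dim N^{ij}_n$. For an arrow $\gamma$ of $C$, let $\gamma'$ and $\gamma''$ be the coefficients in $\Delta_1$ of the corresponding arrows in the first and in the second tensor factor.

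The module $U$ has Loewy length 2. Its summands show that the following maps are bijective for all $n,i,j$:
$$a',\,b'\colon N^{1j}_n\to N^{2j}_{n+1},\qquad a'',\,b''\colon N^{i1}_n\to N^{i2}_{n+1},\tag{4}$$
$$(u',x')\colon N^{0j}_n\oplus N^{1j}_n\to N^{1j}_{n+1},\qquad(u'',x'')\colon N^{i0}_n\oplus N^{i1}_n\to N^{i1}_{n+1}.\tag{5}$$
The summand $G\boxtimes R$ shows that $d^{00}_n$ does not depend on $n$.

A sequence of non-negative integers which is indexed by $\mathbb Z$ and has constant differences is constant. By (5), the sequences $d^{10}$ and $d^{01}$ have differences $d^{00}$. So they are constant, and $d^{00}=0$. Again by (5),
$$d^{11}_{n+1}-d^{11}_n=d^{10}_n=d^{01}_n.$$
Hence $d^{10}=d^{01}=0$, and $d^{11}_n=d$ is constant. Moreover, $x'$ and $x''$ are bijections $N^{11}_n\to N^{11}_{n+1}$.

In $\Delta_1^2=0$, compare the coefficients of the paths of length 2 from $11$ to $21$. This gives
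$$a'x'+x'a'=0,\quad q\,b'x'+x'b'=0,\quad a'x''+x''a'=0,\quad b'x''+x''b'=0.$$
By (4), $K=(a')^{-1}b'$ is an automorphism of each $N^{11}_n$. It satisfies $Kx'=q^{-1}x'K$ and $Kx''=x''K$. Therefore
$$q^{-d}\det(K|N^{11}_n)=\det(K|N^{11}_{n+1})=\det(K|N^{11}_n).$$
Since $q$ has infinite order, $d=0$. By (4), all the remaining spaces $N^{ij}_n$ vanish too. Thus $T=0$. $\square$

## 5. Proof of Theorem 1.

**(5.1) The twist.** Let $R_\sigma$ be the bimodule $R$ with right action twisted by $z\mapsto qz$, and let $\Gamma_\sigma=B\otimes R_\sigma$. We identify $R_\sigma\otimes_Rk$ with $k$ by $1\otimes1\mapsto1$, and hence $\Gamma_\sigma\otimes_\Gamma X$ with $X$. The functor $\Gamma_\sigma\otimes_\Gamma-$ then induces an automorphism $\sigma$ of
$$E^n=\widehat{\operatorname{Ext}}{}^n_\Gamma(X,X).$$

**Lemma.** *The spaces $E^n$ are finite-dimensional. The map $1-\sigma$ is bijective on $E^n$ for $n\ge1$, and it has a one-dimensional kernel on $E^0$.*

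Proof. Give $z$ weight $1$, and give $B$ and $X$ weight $0$. Then (1) is a sequence of graded spaces, and $\sigma$ acts in weight $w$ as $q^{\pm w}$. By (3.4),
$$\operatorname{Ext}^n_\Gamma(X,X)=\operatorname{Ext}^n_R(k,k),\qquad H^n(X^*\otimes^{\mathbf L}X)=\operatorname{Tor}^R_{4-n}(kz,k).$$
The first space is one-dimensional of weight $-n$ for $n\ge0$. The second is one-dimensional of weight $5-n$ for $n\le4$. Otherwise they vanish. So the part of weight $0$ in $\bigoplus_nE^n$ is one-dimensional and lies in $E^0$. $\square$

In particular, $X$ is not perfect.

**(5.2) The gluing functor.** Let $\mu\colon R\otimes R\to R$ and $\mu_\sigma\colon R\otimes R\to R_\sigma$ be the bimodule maps with $1\otimes1\mapsto1$. Form a triangle of complexes of $\Gamma$-bimodules
$$B'\otimes(R\otimes R)\xrightarrow{\ (\varepsilon\otimes\mu,\ -\varepsilon\otimes\mu_\sigma)\ }\Gamma\oplus\Gamma_\sigma\xrightarrow{\ \iota\ }F^\bullet\to.$$
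All three terms are perfect on either side. Thus $\Phi=F^\bullet\otimes^{\mathbf L}_\Gamma-$ acts on the singularity category. There we obtain a triangle
$$(G\boxtimes R)[-3]\xrightarrow{\ (\eta,-\eta)\ }X\oplus X\xrightarrow{\ \iota\ }\Phi X\to,\tag{6}$$
where $\eta$ is the outer product of $\varepsilon_G$ with the projection $R\to k$. The map $(1,1)\colon X\oplus X\to X$ kills $(\eta,-\eta)$. Choose a stable morphism $f\colon\Phi X\to X$ with $f\iota=(1,1)$, and define
$$\delta^n\colon E^n\oplus E^n\to\widehat{\operatorname{Ext}}{}^n(\Phi X,X),\qquad(g_1,g_2)\mapsto g_2f-f\,\Phi(g_1).$$

**Lemma.** *The map $\delta^0$ is surjective, and $\delta^n$ is bijective for $n\ge1$.*

Proof. Induction and restriction between $B$ and $\Gamma$ preserve perfect complexes. By adjunction,
$$\widehat{\operatorname{Ext}}{}^n_\Gamma\bigl((G\boxtimes R)[-3],X\bigr)=\widehat{\operatorname{Ext}}{}^{n+3}_B(G,G).$$
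By (3.4), this vanishes for $n\neq0,-3$, and for $n=0$ it has the basis $\eta$. Consider the long exact sequence of (6). It shows that
$$\iota^*\colon\widehat{\operatorname{Ext}}{}^n(\Phi X,X)\to E^n\oplus E^n$$
is bijective for $n\ge1$, and is injective with image of codimension one for $n=0$. For $n=0$ and $n=1$, we use here that $(1,0)\in E^0\oplus E^0$ is sent to $\eta$.

Since $\iota$ is a natural transformation,
$$\iota^*\delta^n(g_1,g_2)=(g_2-g_1,\ g_2-\sigma g_1).$$
By (5.1), this map is bijective for $n\ge1$, and its image has codimension one for $n=0$. Both assertions follow. $\square$

**(5.3) The triangular algebra.** Take a projective bimodule resolution of $F^\bullet$. For a large even number $r$, its $r$-th syzygy $F$ is a bimodule which is projective on either side. A projective bimodule tensors every module into a projective module. Hence $\Phi\simeq(F\otimes_\Gamma-)[r]$ on the singularity category.

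Let $\Lambda=\left(\begin{smallmatrix}\Gamma&0\\F&\Gamma\end{smallmatrix}\right)$. Its modules are the triples $Y=(Y_1,Y_2,\varphi)$, where $\varphi\colon F\otimes_\Gamma Y_1\to Y_2$ is $\Gamma$-linear. Each triple has a presentation
$$0\to(0,F\otimes Y_1,0)\to(Y_1,F\otimes Y_1,1)\oplus(0,Y_2,0)\to Y\to0.$$
For a second triple $Y'$ this yields an exact sequence
$$\cdots\to\operatorname{Ext}^n_\Lambda(Y,Y')\to\operatorname{Ext}^n_\Gamma(Y_1,Y_1')\oplus\operatorname{Ext}^n_\Gamma(Y_2,Y_2')\to\operatorname{Ext}^n_\Gamma(F\otimes Y_1,Y_2')\to\cdots,\tag{7}$$
in which $(g_1,g_2)$ is sent to $g_2\varphi-\varphi'(F\otimes g_1)$.

**Proposition.** *There is a non-projective $\Lambda$-module $Y$ such that $\operatorname{Ext}^n(Y,Y\oplus\Lambda)=0$ for $n\ge1$, and $\operatorname{Ext}^n(Y,(U,U,0))=0$ for $n\ge2$.*

Proof. The module $G\boxtimes R$ is a self-extension of $X$. So (6) shows that $F\otimes X$ lies in the thick subcategory generated by $X$ and $\Gamma$. Also, $F\otimes\Omega^mX$ is an $m$-th syzygy of $F\otimes X$. By (4.1), we can choose an even $m$ such that $\operatorname{Ext}^n(-,\Gamma\oplus U)$ vanishes for all $n\ge1$ on the three modules
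$$Y_1=\Omega^mX,\qquad F\otimes Y_1,\qquad\Omega^{m+r}X.$$

By (3.1), the stable morphism $f[-m-r]$ is represented by a homomorphism $\varphi_0\colon F\otimes Y_1\to\Omega^{m+r}X$. Let $\varphi_1\colon F\otimes Y_1\to P$ be a left $\operatorname{add}(\Gamma)$-approximation. Put
$$Y_2=\Omega^{m+r}X\oplus P,\qquad\varphi=(\varphi_0,\varphi_1),\qquad Y=(Y_1,Y_2,\varphi).$$
Every map from $F\otimes Y_1$ which factors through a projective module then factors through $\varphi$. The module $Y$ is not projective, since $Y_1$ is not.

Take $Y'=Y$ in (7). For $n\ge1$, the map $(g_1,g_2)\mapsto g_2\varphi-\varphi(F\otimes g_1)$ is $\delta^n$ by (3.1), so it is bijective. For $n=0$, it is surjective modulo the maps which factor through a projective module. These maps are of the form $g_2\varphi$, so it is surjective. Hence $\operatorname{Ext}^n(Y,Y)=0$ for $n\ge1$.

Take $Y'=\Lambda$. Both components of $Y'$ are projective over $\Gamma$, so the $\operatorname{Ext}_\Gamma$-terms in (7) vanish for $n\ge1$. For $n=0$, the map is surjective by the choice of $\varphi_1$. Hence $\operatorname{Ext}^n(Y,\Lambda)=0$ for $n\ge1$.

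For $Y'=(U,U,0)$, the $\operatorname{Ext}_\Gamma$-terms again vanish for $n\ge1$. This gives the last assertion. $\square$

**(5.4) Proof of Theorem 1.** The algebra $\Gamma\times\Gamma$ is the quotient of $\Lambda$ by the nilpotent ideal $F$. By (4.2) and (2.2), $\widetilde U=(U,U,0)$ is a sieve for $\Lambda$.

Let $M=\Omega Y$. Since $Y$ is semi-Gorenstein-projective and not projective, the same holds for $M$. For $n\ge1$ we have
$$\operatorname{Ext}^n(M,M)\simeq\operatorname{Ext}^{n+1}(Y,M)\simeq\operatorname{Ext}^n(Y,Y)=0,$$
and also $\operatorname{Ext}^n(M,\widetilde U)\simeq\operatorname{Ext}^{n+1}(Y,\widetilde U)=0$.

Let $A$ be the one-point extension of $\Lambda$ by $\widetilde U$. It has $9+9+1$ simple modules. By (2.3), it is CM-free and $\operatorname{Ext}^n_A(M,M\oplus A)=0$ for $n\ge1$. The minimal projective resolutions of $M$ over $\Lambda$ and over $A$ coincide, so $M$ is not projective over $A$. $\square$

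## 6. A local algebra of dimension 44.

The notation of sections 3 to 5 is no longer in force. The indices $j,\alpha,\beta,\gamma,\nu$ run through $\{1,2\}$. Put
$$q_{11}=q,\quad q_{22}=q^{-1},\quad q_{12}=q_{21}=1;\qquad\omega_{12}=1,\quad\omega_{21}=-1,\quad\omega_{11}=\omega_{22}=0.$$

**(6.1) The algebra $S$.** Let $\mathcal F=k\langle x_1,x_2\rangle$ be the free algebra with its usual grading. Let $I$ be the ideal generated by
$$r_{11}=x_1^2,\qquad r_{12}=x_1x_2+x_2x_1,\qquad r_{22}=x_2^2.$$
Then $Q=\mathcal F/I$ is the exterior algebra. It is self-injective of dimension 4.

The graded ideal $I$ is free as a left and as a right $\mathcal F$-module. Its rank is 5, since its Hilbert series is
$$\frac1{1-2t}-(1+t)^2=\frac{3t^2+2t^3}{1-2t}.$$
Thus $I/I^2$ is a $Q$-bimodule which is free of rank 5 on either side. Its components of degree 2 and 3 are $I_2$ and $\mathcal F_3$.

Define automorphisms $\sigma_j$ of $Q$ by $\sigma_j(x_\alpha)=-q_{j\alpha}x_\alpha$. Then $x_jc=\sigma_j(c)x_j$ for all $c\in Q$. Let $V_j$ be a copy of $I/I^2$, with elements written $y_jh$ and with bimodule structure
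$$c\cdot(y_jh)\cdot c'=y_j\bigl(\sigma_j(c)\,h\,c'\bigr).$$
We put $\deg(y_jh)=\deg h-1$ and $V=V_1\oplus V_2$. The map
$$\kappa\colon I/I^2\to V,\qquad\kappa(h)=y_1x_1h+y_2x_2h,$$
is a homomorphism of graded bimodules. Its graph is therefore an ideal of $(\mathcal F/I^2)\ltimes V$. Let $S$ be the factor algebra.

The algebra $S$ is local, graded and generated in degree 1. There is an exact sequence $0\to V\to S\to Q\to0$ with $V^2=0$. So $\dim S=44$, and *both ${}_SS$ and $S_S$ have filtrations with all factors isomorphic to $Q$.* The space $S_1$ has the basis $x_\alpha$, $y_jr_{\alpha\beta}$ with $\alpha\le\beta$, and
$$S_2=(\mathcal F_2\oplus y_1\mathcal F_3\oplus y_2\mathcal F_3)\,/\,\{h+y_1x_1h+y_2x_2h\mid h\in I_2\}.\tag{8}$$

**(6.2) Linear parts.** For a graded space $N$, a linear part over $S$ has the form
$$\Delta_1=\sum_\alpha x_\alpha\otimes t_\alpha+\sum_j\sum_{\alpha\le\beta}y_jr_{\alpha\beta}\otimes\xi^j_{\alpha\beta},$$
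with operators $t_\alpha,\xi^j_{\alpha\beta}$ of degree 1 on $N$. We set $\xi^j_{21}=\xi^j_{12}$.

**Lemma.** *We have $\Delta_1^2=0$ if and only if $t_1t_2=t_2t_1$ and*
$$\xi^j_{\alpha\beta}\,t_\gamma-q_{j\alpha}\,t_\alpha\,\xi^j_{\beta\gamma}=\delta_{j\alpha}\,t_\beta t_\gamma\qquad\text{for all } j,\alpha,\beta,\gamma.\tag{9}$$

Proof. Summing over all indices, we have
$$\Delta_1^2=\sum x_\beta x_\gamma\otimes t_\beta t_\gamma+\sum y_jx_\alpha x_\beta x_\gamma\otimes\bigl(\xi^j_{\alpha\beta}t_\gamma-q_{j\alpha}t_\alpha\xi^j_{\beta\gamma}\bigr).$$
Modulo $V$, this vanishes if and only if $t_1,t_2$ commute. In that case, (8) turns the first sum into $-\sum y_jx_jx_\beta x_\gamma\otimes t_\beta t_\gamma$. The elements $y_jx_\alpha x_\beta x_\gamma$ are linearly independent in $S$, so the assertion follows. $\square$

**(6.3) The complex $P$.** Let $H=k[t_1,t_2]$, graded by degree. Write $[m]_q=1+q+\dots+q^{m-1}$, and define
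$$\partial_1(t_1^mt_2^n)=[m]_q\,t_1^{m-1}t_2^n,\qquad\partial_2(t_1^mt_2^n)=[n]_{q^{-1}}\,t_1^mt_2^{n-1}.$$
These operators satisfy
$$\partial_jt_\alpha-q_{j\alpha}t_\alpha\partial_j=\delta_{j\alpha}.\tag{10}$$
Hence the compositions $\xi^j_{\alpha\beta}=\partial_jt_\alpha t_\beta$ satisfy (9). By (2.1), $N=H$ and $\Delta=\Delta_1$ define a minimal complex $P$ over $S$, with $P_n=S^{n+1}$ for $n\ge0$ and $P_n=0$ for $n<0$.

We also use the operators
$$\Theta=t_1\partial_1+q^{-1}t_2\partial_2,\qquad K=1+(q-1)\partial_1t_1.$$
They multiply $t_1^mt_2^n$ by $q^{-n}[m+n]_q$ and by $q^{m+1}$, respectively. So $K$ is bijective on $H$, and $\Theta$ is bijective on $H_d$ for all $d\ge1$.

**(6.4) The modules $U$ and $U'$.** We define two graded $S$-modules in degrees $0,1,2$. In each case we list the non-zero products of basis elements of $S_1$ with basis vectors.

The module $U$ has the basis $u_1,u_2$ in degree 0, the basis $v_{11},v_{12},v_{22},w$ in degree 1, and the basis $w_1,w_2$ in degree 2. Write $w^{(1)}=w_2$ and $w^{(2)}=-q^{-1}w_1$. The action is
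$$x_2u_1=v_{11},\quad x_1u_1=-v_{12},\quad x_2u_2=v_{12},\quad x_1u_2=-v_{22},$$
$$x_\alpha w=w_\alpha,\qquad(y_jr_{\alpha\beta})\,v_{\alpha\beta}=w^{(j)}.$$

The module $U'$ has the basis $u$ in degree 0, the basis $u'_1,u'_2$ in degree 1, and the basis $u''$ in degree 2. The action is
$$x_\alpha u=u'_\alpha,\qquad x_\beta u'_\gamma=\omega_{\beta\gamma}u'',\qquad(y_1r_{1\beta})\,u'_\gamma=(q-1)\,\omega_{\beta\gamma}u''.$$

To see that these are modules, we have to give an action of $S_2$ on the degree 0 parts which agrees with the products of two elements of $S_1$. On $U$, let $\mathcal F_2$ act as zero and put
$$(y_jx_\alpha x_\beta x_\gamma)\,u_\nu=\delta_{\alpha\nu}\,\omega_{\beta\gamma}\,w^{(j)}.$$
On $U'$, put
$$(x_\beta x_\gamma)\,u=\omega_{\beta\gamma}u'',\qquad(y_jx_\alpha x_\beta x_\gamma)\,u=(q-1)\,\delta_{j1}\delta_{\alpha1}\,\omega_{\beta\gamma}u''.$$
Both rules vanish on $I_2$ and on $y_jx_\alpha I_2$. Hence they are defined on (8), and they agree with the products $x_\alpha\cdot(y_jr_{\beta\gamma})$, which act as zero. Substitution shows that they also agree with the products $x_\beta\cdot x_\gamma$ and $(y_jr_{\alpha\beta})\cdot x_\gamma$. Products of two elements of $V$ act as zero, as required.

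**(6.5) Lemma.** *For $Y=Q,\,U,\,U'$, the complex $\operatorname{Hom}_S(P,Y)$ is exact in all positive degrees.*

Proof. This complex is the direct sum of $Y_2\otimes H_0$, in degree 0, and the complexes
$$0\to Y_0\otimes H_{n-1}\to Y_1\otimes H_n\to Y_2\otimes H_{n+1}\to0\qquad(n\ge0).$$
We show that the latter are exact.

For $Y=Q$, these are strands of the Koszul complex, with maps $f\mapsto(t_1f,t_2f)$ and $(f_1,f_2)\mapsto t_1f_2-t_2f_1$. For $Y=U'$, the first map is the same, and the second is composed with the bijection $K$.

Let $Y=U$. The first map is
$$u_1\otimes f\mapsto v_{11}\otimes t_2f-v_{12}\otimes t_1f,\qquad u_2\otimes f\mapsto v_{12}\otimes t_2f-v_{22}\otimes t_1f.$$
This is the usual presentation of the ideal $(t_1,t_2)^2$. So it is injective, and $v_{\alpha\beta}\otimes f\mapsto t_\alpha t_\beta f$ identifies its cokernel with $H_{n+2}\oplus(w\otimes H_n)$.

The second map is injective on $w\otimes H_n$. The cokernel of this restriction is identified with $H_{n+2}$ by $w_1\otimes f\mapsto-t_2f$ and $w_2\otimes f\mapsto t_1f$. The remaining induced map $H_{n+2}\to H_{n+2}$ is $\Theta$, which is bijective. $\square$

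## 7. Proof of Theorem 2.

**(7.1) Proposition.** *The module $Q\oplus U\oplus U'$ is a sieve for $S$.*

Proof. Let $T$ be a minimal complex such that $\operatorname{Hom}(T,Q\oplus U\oplus U')$ is exact. Put $N_n=\operatorname{Hom}(T_n,k)$, and write the linear part as in (6.2). The differential may also have terms of higher degree.

(a) *If $f\in N_n$ and $t_1f=t_2f=0$, then $f=0$.*

The vector $w\in U$ is annihilated by $V$ and by $S_{\ge2}$. So $w\otimes f$ is a cocycle in $\operatorname{Hom}(T,U)$, and hence a coboundary. All coboundaries lie in $\operatorname{rad}U\otimes N$, and $w\notin\operatorname{rad}U$. Thus $f=0$.

(b) *For every $n\in\mathbb Z$, the Koszul sequence $0\to N_{n-1}\to N_n^2\to N_{n+1}\to0$ of $t_1,t_2$ is exact.*

Injectivity is (a). A cycle in the middle term is a cocycle in $Q_1\otimes N_n$. Write it as a coboundary and compare the components in $Q_1\otimes N_n$; this shows that it is a Koszul boundary. An element of $Q_2\otimes N_{n+1}$ is a cocycle, say $\Delta(c_0+c_1+c_2)$ with $c_i\in Q_i\otimes N_n$. Then $\Delta_1c_0=0$, so $c_0=0$ by (a), and the element equals $\Delta_1c_1$.

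By (b), the sequence $\dim N_n$ has constant differences. Hence it has a constant value $d$.

(c) *There are operators $\partial_j$ of degree $-1$ on $N$ which satisfy (10) and $\xi^j_{\alpha\beta}=\partial_jt_\alpha t_\beta$.*

By (b), two operators $\phi_1,\phi_2$ of the same degree with $\phi_1t_2=\phi_2t_1$ can be written as $\phi_\beta=\phi\,t_\beta$ for a single operator $\phi$. Equation (9) shows that $\xi^j_{\alpha\beta}t_\gamma$ is symmetric in $\beta,\gamma$. So $\xi^j_{\alpha\beta}=\eta^j_\alpha t_\beta$ for some operators $\eta^j_\alpha$. Since $\xi^j_{12}=\xi^j_{21}$, we get in turn $\eta^j_\alpha=\partial_jt_\alpha$. Now (9) reads
$$(\partial_jt_\alpha-q_{j\alpha}t_\alpha\partial_j-\delta_{j\alpha})\,t_\beta t_\gamma=0.$$
The images of the $t_\beta t_\gamma$ span $N$ by (b), and (10) follows.

(d) *The operator $K=1+(q-1)\partial_1t_1$ is surjective on $N$.*

For $g\in N_{n+1}$, the element $u''\otimes g$ is a coboundary in $\operatorname{Hom}(T,U')$. As in (b), a preimage has no component in $u\otimes N_n$. Therefore $g=K(t_1f_2-t_2f_1)$ for some $f_1,f_2\in N_n$.

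(e) *We have $d=0$.*

Call a homogeneous polynomial $f\in H$ *negligible* if $fN_n=0$ for all large $n$. For $m\ge d^2$, the map $H_m\to\operatorname{Hom}_k(N_0,N_m)$ has a non-zero kernel. By (b), $N_0$ generates $N_{\ge0}$ over $H$. So non-zero negligible polynomials exist. Let $f$ be one of smallest degree $m$.

Let $\tau_j$ be the automorphism of $H$ with $\tau_j(t_\alpha)=q_{j\alpha}t_\alpha$. From (10) we obtain $Kt_1=qt_1K$ and $Kt_2=t_2K$, and then the following identities of operators on $N$:
$$K\circ f=\tau_1(f)\circ K,\qquad\partial_j\circ f=\tau_j(f)\circ\partial_j+\partial_j(f).$$
Here $\partial_j(f)\in H$ is the polynomial defined in (6.3). By (d), the first identity shows that $\tau_1(f)$ is negligible. So is $\tau_2(f)=q^{-m}\tau_1(f)$. The second identity now shows that $\partial_1(f)$ and $\partial_2(f)$ are negligible. They vanish by the minimality of $m$. Thus $\Theta(f)=0$, which forces $m=0$. Hence $N_n=0$ for large $n$, and $d=0$.

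It follows that $T=0$. $\square$

**(7.2) Proof of Theorem 2.** Consider the $S$-bimodule $W=(U\oplus U')\otimes_kQ$, where $S$ acts from the left on $U\oplus U'$ and from the right on $Q$. Put
$$A=S\ltimes(DS\oplus W).$$
This is a local algebra of dimension $44+44+48=136$. As left modules, $W\simeq(U\oplus U')^4$ and $DW\simeq Q^{12}$, since $DQ\simeq Q$. By (7.1) and (2.4), $A$ is CM-free.

Let $P'=A\otimes_SP$. This is a minimal complex with $P'_n=A^{n+1}$ for $n\ge0$, and $\operatorname{Hom}_A(P',Y)=\operatorname{Hom}_S(P,Y)$ for every $A$-module $Y$. As left $S$-modules,
$$A=S\oplus DS\oplus W,\qquad DA=DS\oplus S\oplus DW.$$
By (6.1), both $S$ and $DS$ have filtrations with factors $Q$. So (6.5) shows that $\operatorname{Hom}_A(P',DA)=DP'$ and $\operatorname{Hom}_A(P',A)$ are exact in positive degrees. The first statement says that $P'$ is the minimal projective resolution of $M=H_0(P')$. The second says that $M$ is semi-Gorenstein-projective. $\square$

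The sieves of (4.2) and (7.1) are given by the same formulas over every extension field of $k$. This proves the assertion on base change in (1.4).

## 8. The general context.

**(8.1)** The syzygies of the semi-Gorenstein-projective modules in [RZ2] all have dimension 3. The following observation explains why such modules could not answer Question 1.

**Proposition.** *Let $k$ be uncountable and algebraically closed, let $A$ be CM-free, and let $M$ be a non-projective semi-Gorenstein-projective $A$-module. Then $\dim\Omega^nM$ tends to infinity.*

Proof. Suppose that $\dim\Omega^nM=d$ for infinitely many $n$. In the variety of $d$-dimensional modules, let $Z_m$ be the set of non-projective modules $Y$ with
$$\operatorname{Ext}^i(Y,A)=0=\operatorname{Ext}^i(\operatorname{Tr}Y,A)\qquad(1\le i\le m).$$
These conditions involve only matrices of bounded size, so $Z_m$ is constructible by Chevalley's theorem. The module $\Omega^nM$ is not projective, and it satisfies the displayed conditions for $m\le n$ (see [RZ3], 2.3). Hence $Z_m$ is non-empty.

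The closures of the descending sets $Z_m$ stabilize. Let $Z$ be an irreducible component of the stable closure. Every $Z_m$ contains a dense open subset of $Z$. Since $k$ is uncountable, the sets $Z_m$ have a common point. This point is a non-projective Gorenstein-projective module, a contradiction. $\square$

Over a local algebra with radical cube zero which is not self-injective, the syzygies of a semi-Gorenstein-projective module have bounded dimension ([RZ3], Theorem 1.4). So for these fields, an algebra as in Theorem 2 cannot have radical cube zero.

**(8.2)** Two cases of Question 1 are not settled here. The first is that of fields which are algebraic over a finite field, since both sieves use that $q$ has infinite order. The second is that of commutative algebras: we do not know whether a commutative local CM-free algebra must be weakly Gorenstein. Also, Theorem 2 makes no assertion about self-extensions.
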